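\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\Dia}{\Diamond}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\col}{\operatorname{col}}
\renewcommand{\phi}{\varphi}

\title{The Peircean and Ockhamist Tense Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Prior proposed two logics of branching time, the \emph{Ockhamist} logic
and its \emph{Peircean} fragment. We settle the question of finite
axiomatizability for both. The Peircean logic has no finite
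axiomatization by schematic axioms and rules, nor even an infinite one
in boundedly many variables. The proof adapts an argument used by
Pratt-Hartmann for the Hamiltonian syllogistic. The Ockhamist logic,
with necessity ranging over all the histories of an arbitrary tree,
does have a finite axiomatization, whose only rules are modus ponens
and generalization: it suffices to add one axiom scheme to Zanardo's
system for bundled trees. The system previously proposed for this logic
has infinitely many schemes and an irreflexivity rule.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The \emph{Ockhamist language} is obtained by adding to propositional
logic the constructions
\begin{equation*}
\begin{array}{l}
\mbox{It has been the case that $\phi$}\\
\mbox{It will be the case that $\phi$}\\
\mbox{It is now inevitable that $\phi$}.
\end{array}
\end{equation*}
Time is pictured as a tree, branching towards the future. The tenses
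move along one course of history, and inevitability quantifies over all
the histories through the present moment. The \emph{Peircean language}
is the fragment in which the future may be mentioned only in the
combinations
\begin{equation*}
\begin{array}{l}
\mbox{Whatever happens, it will always be the case that $\phi$}\\
\mbox{Whatever happens, it will at some time be the case that $\phi$}.
\end{array}
\end{equation*}
Both languages are due to Prior~\cite[Ch.~VII]{prior}. The tense logic
of linear time is generated by a handful of axiom schemes, together
with modus ponens and generalization. Can the same be done for Prior's
two logics of branching time?

For the Peircean logic, Burgess~\cite{burgess80} gave a finite system
which employs a version of Gabbay's \emph{irreflexivity
rule}~\cite{gabbay}. This is not a schematic rule, since it requires a
certain atom to be absent from its conclusion. Zanardo~\cite{zanardo90}
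removed the rule at the price of infinitely many axioms.

The Ockhamist logic has proved harder. Gurevich and Shelah~\cite{gs}
showed it to be decidable. Zanardo~\cite{zanardo85} finitely
axiomatized the weaker logic of \emph{bundled} trees, in which
inevitability ranges over a designated set of histories. The
axiomatization of Prior's own logic, in which every history counts,
remained a well-known problem; see Thomason~\cite{thomason} and
Reynolds~\cite{reynolds02}. In 2003, Reynolds~\cite{reynolds03} proposed
a system with the irreflexivity rule and an infinite family of
\emph{limit closure} schemes, and outlined a completeness proof. We know
of no full published version of that proof, nor of any result deciding
whether either logic has a finite schematic axiomatization. Goranko and
Rumberg~\cite{sep} survey the subject.

We show that the two logics differ, and that it is the smaller language
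which behaves badly. No finite set of schematic rules is sound and
complete for the Peircean language. For the Ockhamist language,
Zanardo's axioms for bundled trees together with a single limit closure
scheme are sound and complete. Our proof also shows that Reynolds's
system is complete, and that one member of his infinite family is
enough.

The negative result rests on an idea from the study of syllogisms.
Pratt-Hartmann~\cite{ph}, varying a technique of Pratt-Hartmann and
Moss~\cite{phm}, showed that no finite set of direct syllogistic rules
is sound and complete for the Hamiltonian syllogistic. He considers a
long chain of premises, each of which passes an existence claim on to
the next. A given rule must overlook some link of the chain, and
structures in which that link is broken show that the rule yields
nothing new. Our chain passes on the claim that a moment of a certain
kind exists \emph{between} two given moments. There is an additional
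difficulty, because a schematic variable can stand for the conjunction
of all the premises, so that counting the antecedents of a rule is of no
use. We therefore arrange that a rule with few variables cannot tell two
of the links apart, and that one of these two can then be broken without
the rule's detecting it.

\section{Syntax and semantics}
\label{sec:synsem}
We assume a countably infinite supply of \emph{atoms}. The formulas of
the language $\cO$ are built from atoms using $\neg$, $\wedge$ and the
unary operators $F$, $P$ and $\Box$. The other Boolean connectives are
defined as usual, and we write
\begin{gather*}
G\phi = \neg F\neg\phi, \qquad H\phi = \neg P\neg\phi, \qquad
\Dia\phi = \neg\Box\neg\phi,\\
G^+\phi = \phi\wedge G\phi, \qquad H^+\phi = \phi\wedge H\phi.
\end{gather*}

A \emph{tree} is a non-empty strict partial order $(T,<)$ in which the
predecessors of each element are linearly ordered, any two elements have
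a common lower bound, and no element is maximal. (The last condition is
a convenience, to which we return at the end of the paper.) The elements
of $T$ are \emph{moments}, and the maximal chains are \emph{histories}.
Histories are downward closed. A \emph{structure} $\fA$ is a tree
together with a set of moments $p^\fA$ for each atom $p$. A
\emph{bundled structure} is a structure together with a set $B$ of
histories, the \emph{bundle}, whose union is $T$. For $t \in h \in B$,
truth is defined by the Boolean clauses and
\begin{align*}
t,h &\models p && \text{iff } t \in p^\fA,\\
t,h &\models F\phi && \text{iff } t',h\models\phi
   \text{ for some } t'\in h \text{ with } t'>t,\\
t,h &\models P\phi && \text{iff } t',h\models\phi
   \text{ for some } t'<t,\\
t,h &\models \Box\phi && \text{iff } t,h'\models\phi
   \text{ for all } h'\in B \text{ with } t\in h'.
\end{align*}
In a structure with no specified bundle, $B$ is the set of all
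histories. A formula is \emph{valid} if it is true at all pairs $t,h$ in
all structures, and \emph{bundle-valid} if the same holds in all bundled
structures. Bundle-valid formulas are valid. The truth of $\Box\phi$ or
$\Dia\phi$ does not depend on $h$, and we speak of such formulas as true
at moments.

The formulas of the language $\cP$ are built from atoms using $\neg$,
$\wedge$ and the three operators $H$, $\Box G$ and $\Dia G$. In $\cP$,
we read $\Box F\phi$ as an abbreviation of $\neg\Dia G\neg\phi$. The
truth of any $\cP$-formula depends only on the moment.

A \emph{word} is a labelled linear order, of any order type, considered
up to isomorphism. We write concatenation as juxtaposition, and use
$w_{\leq x}$ and $w_{>x}$ for the parts of $w$ determined by a position
$x$. The word $\cdots www$, consisting of copies of $w$ indexed by the
negative integers, is denoted $w^{-\omega}$. Every non-empty initial
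segment of $w^{-\omega}$ contains a whole copy of $w$.

We shall build trees from words. To \emph{attach} a word above a
downward-closed chain $b$ is to add a fresh copy of the word, whose
points lie above the members of $b$ and are incomparable with all other
existing points. To attach a word \emph{at} a point $x$ is to attach it
above $\set{y \mid y \leq x}$.

\section{Proof theory}
\label{sec:proof}
Let $\cL$ be $\cP$ or $\cO$. A \emph{scheme} in $\cL$ is built like an
$\cL$-formula, but may contain \emph{variables} as well as atoms. A
\emph{substitution} maps variables to $\cL$-formulas and atoms to atoms.
A \emph{rule} is a pair $\Theta/\theta$, where $\Theta$ is a finite set
of schemes and $\theta$ a scheme; if $\Theta$ is empty, the rule is an
\emph{axiom}. The \emph{width} of a rule is the number of distinct
variables and atoms in it. For a set of rules $\sX$, the
\emph{derivable} formulas form the least set which contains
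$\sigma(\theta)$ whenever it includes $\sigma(\Theta)$, for
$\Theta/\theta\in\sX$ and $\sigma$ a substitution. We call $\sX$
\emph{sound} if all derivable formulas are valid, and \emph{complete} if
all valid $\cL$-formulas are derivable.

The \emph{standard rules} are modus ponens and the generalization rules
$x/Gx$, $x/Hx$ and $x/\Box x$. Our two main theorems depend on just one
result from the literature, which is needed only in
Section~\ref{sec:ockham}.
\begin{theorem}[Zanardo~\cite{zanardo85}]
\label{theo:zanardo}
There is a set $\sZ$, consisting of finitely many axioms in $\cO$ and
the standard rules, whose derivable formulas are exactly the
bundle-valid formulas.
\end{theorem}
\noindent
Presentations of the bundled semantics sometimes allow atoms to depend
on the history, or allow last moments. Our conventions are then imposed
by the axioms $p\rightarrow\Box p$ (for atoms $p$) and $F\top$. Indeed,
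$\phi$ is bundle-valid in our sense just in case
$H^+\Box G^+F\top\rightarrow\phi'$ is so in the liberal sense, where
$\phi'$ results from replacing each atom $p$ by $\Box p$.

Our results can now be stated.
\begin{enumerate}
\item No set of rules in $\cP$ of bounded width is sound and complete
(Theorem~\ref{theo:peirce}).
\item There is a single axiom whose addition to $\sZ$ gives a sound and
complete set of rules in $\cO$ (Theorem~\ref{theo:ockham}).
\end{enumerate}

The first result covers arbitrary rules, including those which preserve
validity without preserving truth in individual structures. We deal with
these by a device familiar from unification theory.
\begin{lemma}
\label{lma:rules}
Let $\sX$ be a sound and complete set of rules in $\cP$, let
$\Theta/\theta\in\sX$, and let $\sigma$ be a substitution such that all
members of $\sigma(\Theta)$ are valid. Let $\sigma_0$ be any
substitution agreeing with $\sigma$ on atoms. If the members of
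$\sigma_0(\Theta)$ are true at every moment of a structure, then so is
$\sigma_0(\theta)$.
\end{lemma}
\begin{proof}
Let $\psi$ be the conjunction of $\sigma_0(\Theta)$, and let
$\upsilon = H^+(\psi\wedge\Box G\psi)$. Any two moments have a common
lower bound. Hence, in any structure, $\upsilon$ is true everywhere if
$\psi$ is, and false everywhere otherwise. Let $\sigma_1$ agree with
$\sigma$ on atoms, and put
\[
\sigma_1(x) = (\upsilon\wedge\sigma_0(x))\vee
              (\neg\upsilon\wedge\sigma(x))
\]
for variables $x$. Then $\sigma_1$ is equivalent to $\sigma_0$ in
structures of the first kind, and to $\sigma$ in those of the second. So
the members of $\sigma_1(\Theta)$ are valid, and hence derivable. It
follows that $\sigma_1(\theta)$ is derivable, and hence valid. In
structures of the first kind, it is equivalent to $\sigma_0(\theta)$.
\end{proof}

\section{No complete system of bounded width for $\cP$}
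\label{sec:peirce}
This section establishes
\begin{theorem}
\label{theo:peirce}
Every sound and complete set of rules in $\cP$ contains rules of
arbitrarily large width. In particular, no finite set of rules in $\cP$
is sound and complete.
\end{theorem}

Let $n\geq 3$, and take distinct atoms $o$, $e$, $p_1,\ldots,p_n$,
$z_1,\ldots,z_n$. Write $p_{n+1}$ for $e$, and put
\[
z=\bigvee_{k} z_k,\qquad q_0=p_1,\qquad
q_i=p_{i+1}\vee\bigvee_{k\neq i}z_k \quad (1\leq i\leq n).
\]
Let $\Gamma^n$ consist of the formulas
\begin{align}
& \Dia G\neg z,\qquad \Box Fo,\qquad \Box Fq_0 \label{eq:g1}\\
& \Box G(p_i\rightarrow\Box Fq_i) && (1\leq i\leq n)\label{eq:g2}\\
& \Box G\bigl(o\rightarrow(\neg q_i\wedge\Dia G\neg q_i)\bigr)
     && (0\leq i\leq n)\label{eq:g3}\\
& \Box G(e\rightarrow\Box G\neg o), \label{eq:g4}
\end{align}
and let $\gamma^n=\neg\bigwedge\Gamma^n$. The formulas~\eqref{eq:g2} are
the links of our chain.

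\begin{lemma}
\label{lma:valid}
The formula $\gamma^n$ is valid.
\end{lemma}
\begin{proof}
Suppose $\Gamma^n$ is true at $t_0$. By~\eqref{eq:g1}, there is a
history $h$ through $t_0$ on which $z$ is false after $t_0$, and a
moment $t>t_0$ on $h$ at which $o$ is true. We find moments
$t_0<t_1<\cdots<t_{n+1}<t$ with $p_i$ true at $t_i$ for $i \geq 1$.

Suppose $t_i$ has been found, where $0\leq i\leq n$. By~\eqref{eq:g1}
or~\eqref{eq:g2}, $\Box Fq_i$ is true at $t_i$. By~\eqref{eq:g3}, there
is a history through $t$ on which $q_i$ is false from $t$ onwards. This
history contains $t_i$, so $q_i$ is true at some $t_{i+1}$ strictly
between $t_i$ and $t$. As $t_{i+1}\in h$, $z$ is false there, and so
$p_{i+1}$ is true there.

Thus $e$ is true at $t_{n+1}$ and $o$ at the later moment $t$, contrary
to~\eqref{eq:g4}.
\end{proof}

We next give a non-standard interpretation of $\cP$ under which
$\Gamma^n$ is satisfied. Let
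\[
V=\set{r,o,e,p_1,\ldots,p_n,z_1,\ldots,z_n},
\]
where $r$ is a new symbol, and call the elements of $V$
\emph{vertices}. Form a directed graph on $V\setminus\set{r}$ with the
edges
\begin{gather*}
o\to p_1\to p_2\to\cdots\to p_n\to e\to e,\\
o\to z_k\to o \quad (1\leq k\leq n),\qquad\qquad
p_i\to z_k \quad (1 \leq i,k \leq n,\ i\neq k).
\end{gather*}
The following words list the vertices of cycles in this graph:
\[
\kappa_1=p_1\,p_2\,z_1\,o,\qquad\qquad
\kappa_k=p_1\,z_k\,o\quad(2\leq k\leq n).
\]
Let $A=\set{o,p_1,\ldots,p_n,e}$. A set $X\subseteq V$ \emph{supports} a
vertex $v\neq r$ if there is an infinite walk
$v\to v_1\to v_2\to\cdots$ with $v_1,v_2,\ldots\in X$. It supports $r$
if it includes either $A$ or the set of vertices of some $\kappa_k$.
Note that $A$ supports every vertex.

A \emph{valuation} assigns a set $[p]\subseteq V$ to every atom $p$. We
extend it to all $\cP$-formulas by the Boolean clauses and
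\begin{align*}
v\in[\Dia G\phi] &\quad\text{iff}\quad [\phi]\text{ supports }v,\\
v\in[\Box G\phi] &\quad\text{iff}\quad
   [\phi]=V,\text{ or } v=e \text{ and } e\in[\phi],\\
v\in[H\phi] &\quad\text{iff}\quad
   [\phi]=V,\text{ or } v\neq e \text{ and } [\phi]=V\setminus\set{e}.
\end{align*}
The \emph{standard valuation} has $[v]=\set{v}$ for each atom
$v\in V\setminus\set{r}$, and is empty on all other atoms.

\begin{lemma}
\label{lma:pseudo}
Under the standard valuation, $r\notin[\gamma^n]$.
\end{lemma}
\begin{proof}
The set $A$ supports $r$ and contains no $z_k$, while every set
supporting $r$ contains $o$ and $p_1$. This gives~\eqref{eq:g1}. Every
edge from $p_i$ leads into $[q_i]$, which gives~\eqref{eq:g2}. The set
$\set{o,z_i}$ supports $o$ and is disjoint from both $[q_i]$ and
$[q_0]$, which gives~\eqref{eq:g3}. Finally, $e\in[\Box G\neg o]$, which
gives~\eqref{eq:g4}.
\end{proof}

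The next lemma says that formulas with few atoms cannot distinguish this
interpretation from a genuine structure. Pigeonhole arguments on the
number of atoms are a familiar way of excluding axiomatizations in
boundedly many variables; compare~\cite{mss}.

\begin{lemma}
\label{lma:break}
Let a valuation be given, and let $Q$ be a set of at most $m$ atoms,
where $2^m<n$. There exist a structure $\fA$ and a map $\lambda$ from
its moments onto $V$ such that, for every $\cP$-formula $\phi$ with
atoms in $Q$ and every moment $t$, $\phi$ is true at $t$ if and only if
$\lambda(t)\in[\phi]$.
\end{lemma}
\begin{proof}
Choose $j'<j$ such that $z_j$ and $z_{j'}$ belong to the same sets $[p]$
for $p\in Q$. Note that $j\geq2$. The clauses for $\Dia G$, $\Box G$ and
$H$ treat all the $z_k$ alike. Hence
\begin{equation}
\label{eq:twins}
z_j\in[\phi]\iff z_{j'}\in[\phi]
\qquad\text{for all $\phi$ with atoms in $Q$.}
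\end{equation}
We break the $j$th link. Let $\kappa=p_1\cdots p_j\,o$. This would be a
cycle if the graph had an edge from $p_j$ to $o$.

To each vertex $v$ we assign some words over $V$, its \emph{blocks}:
\begin{itemize}
\item for each edge $v\to v'$ with $v'\neq e$, the one-letter word $v'$;
\item if $v\to e$ is an edge, the word $e^{-\omega}$;
\item if $v$ is one of the $z_k$, the one-letter word $r$;
\item if $v=r$, the words
$\kappa_1^{-\omega},\ldots,\kappa_n^{-\omega}$ and $\kappa^{-\omega}$.
\end{itemize}
Start with the word
\[
\bigl(r\;\kappa_2^{-\omega}\;p_1\cdots p_n\;
 z_1\,o\,z_2\,o\cdots o\,z_n\bigr)^{-\omega},
\]
and proceed in $\omega$ rounds. In each round, at every point not yet
treated, attach all the blocks of its label. The union is a tree. Let
$\lambda$ be its labelling, and put $p^\fA=\lambda^{-1}([p])$. By
construction, every history has the following properties.
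\begin{enumerate}
\item[(a)] A point labelled $e$ is followed only by points labelled $e$.
\item[(b)] A point labelled $r$ is directly followed by a non-empty
initial segment of some $\kappa_k^{-\omega}$ or of $\kappa^{-\omega}$.
\item[(c)] A point labelled $v\notin\set{r,e}$ either has $v=p_n$ and is
followed only by points labelled $e$, or has an immediate successor. If
that successor is labelled $v'$, then $v\to v'$ is an edge, or $(v,v')$
is some $(z_k,r)$, or $(v,v')=(p_j,o)$. The last case arises only inside
a copy of $\kappa^{-\omega}$.
\end{enumerate}

We prove the lemma by induction on $\phi$. Atoms and Boolean connectives
are immediate. If $\lambda(t)\neq e$, the labels occurring above $t$ are
all those in $V$, and the labels occurring below $t$ are those in
$V\setminus\set{e}$. If $\lambda(t)=e$, only $e$ occurs above $t$, and
all labels occur below $t$. This deals with $\Box G$ and $H$, and shows
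that $\lambda$ is onto.

For $\phi=\Dia G\psi$, put $X=[\psi]$ and $v=\lambda(t)$. We must show
that $X$ supports $v$ if and only if, on some history through $t$, all
labels after $t$ lie in $X$.

Suppose $X$ supports $v$. If $v\neq r$, follow the blocks corresponding
to a supporting walk. If $v=r$, either pass through a block
$\kappa_k^{-\omega}$ with labels in $X$ and continue
$z_k,o,z_k,o,\ldots$, or, if $A\subseteq X$, pass through
$\kappa^{-\omega}$ and continue $p_1,\ldots,p_n,e,e,\ldots$. The
resulting chain contains points from arbitrarily late rounds, so its
downward closure is a history, as required.

Conversely, suppose all labels after $t$ on the history $h$ lie in $X$.
If $v=e$, then $e\in X$, and we are done. Otherwise, there are two
cases.

\medskip\noindent
1. Some $z_k$ occurs after $t$ on $h$: By (b) and (c), so does $o$. Thus
$X$ includes $\set{o,z_k}$, and so supports $o$, every $z_l$, and every
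$p_i$ with $i\neq k$. There remain $v=r$ and $v=p_k$. If $v=r$, then, by
(b), $X$ contains the vertices of some $\kappa_l$ or those of $\kappa$.
In the latter event, it contains $p_1$ and $p_2$, and hence the vertices
of $\kappa_k$. Either way, it supports $r$. If $v=p_k$ and $k\neq j$,
then, by (c), the successor of $t$ on $h$ is reached along an edge, and
is labelled $p_{k+1}$ (with $k<n$) or some $z_l$. That vertex lies in
$X$ and is supported by $X$, so $X$ supports $v$. If $v=p_k$ and $k=j$,
then $z_{j'}\in X$ by~\eqref{eq:twins}, and $\set{o,z_{j'}}$ supports
$v$.

\medskip\noindent
2. No $z_k$ occurs after $t$ on $h$: Consider any $t'\geq t$ on $h$ with
label in $\set{o,p_1,\ldots,p_n}$. By (c), the labels from $t'$ onwards
advance one step at a time through the list $o,p_1,\ldots,p_n,e$, except
for returns from $p_j$ to $o$. No label $r$ is met, so these returns all
lie in a copy of $\kappa^{-\omega}$ containing $t'$, and only finitely
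many points of that copy lie above $t'$. Hence every vertex following
$\lambda(t')$ in the list belongs to $X$. If
$v\in\set{o,p_1,\ldots,p_n}$, we take $t'=t$, and see that $X$ supports
$v$. If $v$ is $r$ or some $z_k$, then, by (b) and (c), some $t'>t$ on
$h$ is labelled $o$. So $A\subseteq X$, and again $X$ supports $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:peirce}]
Suppose $\sX$ is sound and complete, and that all its rules have width
at most $m$. Put $n=2^m+2$. We show by induction on derivations that,
under the standard valuation, $[\phi]=V$ for every derivable $\phi$. By
Lemmas~\ref{lma:valid} and~\ref{lma:pseudo}, this contradicts
completeness.

Let the last step of a derivation apply $\Theta/\theta$ under the
substitution $\sigma$. The members of $\sigma(\Theta)$ are valid, and,
by inductive hypothesis, have value $V$. Let $\sigma_0$ agree with
$\sigma$ on atoms, and send the variables of the rule to distinct fresh
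atoms. Alter the valuation on these fresh atoms by putting
$[\sigma_0(x)]=[\sigma(x)]$. Then $[\sigma_0(\eta)]=[\sigma(\eta)]$ for
each $\eta\in\Theta\cup\set{\theta}$, and the formulas $\sigma_0(\eta)$
together involve at most $m$ atoms. Take $\fA$ and $\lambda$ from
Lemma~\ref{lma:break}. The members of $\sigma_0(\Theta)$ are true
throughout $\fA$. By Lemma~\ref{lma:rules}, so is $\sigma_0(\theta)$.
Since $\lambda$ is onto, $[\sigma(\theta)]=[\sigma_0(\theta)]=V$.
\end{proof}

\section{A finite complete system for $\cO$}
\label{sec:ockham}
For $n\geq2$, let $\Lambda_n(\alpha;\beta_1,\ldots,\beta_n)$ be the
scheme
\[
\Box G^+\Bigl(\Dia\alpha\rightarrow
   \bigwedge_{i=1}^n\Dia F(\Dia\alpha\wedge\Dia\beta_i)\Bigr)
\ \rightarrow\
\Dia G^+\Bigl(\Dia\alpha\rightarrow
   \bigwedge_{i=1}^n F(\Dia\alpha\wedge\Dia\beta_i)\Bigr).
\]
These are variants of Reynolds's limit closure
schemes~\cite{reynolds03}. Let $\sO$ consist of $\sZ$ together with the
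single axiom $\Lambda_2(\alpha;\beta_1,\beta_2)$. This section
establishes
\begin{theorem}
\label{theo:ockham}
The finite set of rules $\sO$ is sound and complete for $\cO$.
\end{theorem}

In the next two proofs, we write $a$ for $\Dia\alpha$ and $b_i$ for
$\Dia\alpha\wedge\Dia\beta_i$. An \emph{$a$-moment} is a moment at which
$a$ is true, and similarly for $b_i$. Every $b_i$-moment is an
$a$-moment.

\begin{lemma}
\label{lma:sound}
Every instance of $\Lambda_2$ is valid.
\end{lemma}
\begin{proof}
Suppose the antecedent is true at $t$. If there is no $a$-moment
$\geq t$, any history through $t$ verifies the consequent. Otherwise,
starting from such a moment, build a strictly increasing transfinite
sequence of $a$-moments. At successor steps, use the antecedent to
choose $b_1$-moments and $b_2$-moments alternately. At limit steps,
choose an $a$-moment above all those already chosen, if there is one.
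The process halts at some limit step. Let $h$ be a history containing
the sequence. Every $a$-moment on $h$ is at or below some term of the
sequence, and so is followed on $h$ by a $b_1$-moment and a
$b_2$-moment.
\end{proof}

The schemes $\Lambda_n$ might seem to invite an argument like that of
Section~\ref{sec:peirce}. In $\cO$, however, one formula can record that
each of $b_1,\ldots,b_n$ has occurred since $b_{n+1}$ last did. This
makes the family collapse.

\begin{lemma}
\label{lma:collapse}
For all $n\geq2$, every instance of $\Lambda_n$ is derivable in $\sO$.
\end{lemma}
\begin{proof}
Put $\rho=\bigwedge_{i=1}^n P(b_i\wedge G\neg b_{n+1})$. By induction on
$n$, Theorem~\ref{theo:zanardo} and the standard rules, it suffices to
show that
\[
\bigl(\Box G^+\Lambda_n(\alpha;\beta_1,\ldots,\beta_n)\wedge
\Lambda_2(\alpha;\rho,\beta_{n+1})\bigr)\rightarrow
\Lambda_{n+1}(\alpha;\beta_1,\ldots,\beta_{n+1})
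\]
is bundle-valid. Suppose that, at a moment $t_0$ of a bundled structure,
the two conjuncts and the antecedent of $\Lambda_{n+1}$ are true, but
the consequent of $\Lambda_{n+1}$ is false. All histories mentioned
below belong to the bundle.

Let $t\geq t_0$ be an $a$-moment. The antecedent of $\Lambda_n$ is true
at $t$. So there is a history $h$ through $t$ on which every $a$-moment
$\geq t$, and hence every $a$-moment, is followed by a $b_i$-moment for
each $i\leq n$. Since the consequent of $\Lambda_{n+1}$ is false at
$t_0$, some $a$-moment $t_1$ on $h$ is followed on $h$ by no
$b_{n+1}$-moment; we may take $t_1\geq t$. Choose a $b_i$-moment after
$t_1$ on $h$ for each $i\leq n$, and an $a$-moment $t_2$ on $h$ after
all of these. Then $t_2,h\models\rho$. Thus
$\Dia F(a\wedge\Dia\rho)$ is true at $t$.

It follows that the antecedent of $\Lambda_2(\alpha;\rho,\beta_{n+1})$
is true at $t_0$. Let $h'$ be a history verifying its consequent, and
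let $t\geq t_0$ be an $a$-moment on $h'$. There are moments $t<t'<t''$
on $h'$ with $b_{n+1}$ true at $t'$ and $\Dia\rho$ true at $t''$. For
each $i\leq n$, there is then a $b_i$-moment $s_i<t''$ such that
$(s_i,t'']$ contains no $b_{n+1}$-moment. Hence $s_i\geq t'>t$, and
$s_i\in h'$. So $h'$ verifies the consequent of $\Lambda_{n+1}$ at
$t_0$, a contradiction.
\end{proof}

Now fix a formula $\phi$, and let $\Psi$ be its set of subformulas. In a
bundled structure, the \emph{type} of a pair $t,h$ is the set of members
of $\Psi$ true there, and the \emph{colour} $\col(t)$ is the set of
types of the pairs $t,h$ with $t\in h\in B$. (These correspond to the
hues and colours of Reynolds.) For $\tau\subseteq\Psi$, and for a set
$c$ of subsets of $\Psi$, put
\[
\hat\tau=\bigwedge_{\psi\in\tau}\psi\wedge
  \bigwedge_{\psi\in\Psi\setminus\tau}\neg\psi,
\qquad\qquad
\chi_c=\bigwedge_{\tau\in c}\Dia\hat\tau\wedge
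  \Box\bigvee_{\tau\in c}\hat\tau.
\]
Thus $\chi_c$ is true at exactly the moments of colour $c$. For a set
$U$ of such sets $c$, put
$\alpha_U=\bigvee_{c\in U}(\chi_c\vee F\chi_c)$. Then $\Dia\alpha_U$ is
true at $t$ just in case some moment $\geq t$ has its colour in $U$. For
each non-empty $U$, and each non-empty set $C$ of the same kind, fix a
list $c_1,\ldots,c_n$ of the members of $C$, with a repetition if needed
to make $n\geq2$, and form
\begin{equation}
\label{eq:instance}
\Lambda_n(\alpha_U;\chi_{c_1},\ldots,\chi_{c_n}).
\end{equation}
Let $\Lambda_\phi$ be the conjunction of these finitely many formulas.

\begin{proposition}
\label{prop:main}
Let $\fB$ be a bundled structure in which $\Lambda_\phi$ is true at
every moment. If $\phi$ is false at some pair in $\fB$, then $\phi$ is
not valid.
\end{proposition}

We fix such a $\fB$, with bundle $B$, until the proposition is proved.
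From now on, a \emph{colour} is the colour of some moment of $\fB$, and
words are labelled with colours. Any chain in $\fB$ is regarded as a
word.

The members of a colour agree on atoms and on formulas $\Box\psi$. We
may therefore evaluate the formulas of $\Psi$ at the positions of any
word, reading atoms and formulas $\Box\psi$ from the colour, and
interpreting $F$ and $P$ along the word. The set of formulas true at a
position is again called its \emph{type}. The formulas $F\psi$ and
$P\psi$ in a type form its \emph{tense part}. Three facts are immediate.
First, the types form the only labelling of the positions by subsets of
$\Psi$ which obeys the truth clauses. Second, a type is determined by
its tense part and the colour of its position. Third, as one moves
forward along a word, formulas $F\psi$ can only be lost and formulas
$P\psi$ only gained, so that the word splits into at most $|\Psi|+1$
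intervals of constant tense part.

A word is \emph{good} if the type of each position belongs to the colour
of that position. Every $h\in B$ is good, and its types as a word are
its types in $\fB$. A word $u$ with a last position $x$ is \emph{safe}
if, for each $\tau\in\col(x)$, there is a good word $uv$ in which $x$
has type $\tau$. For any moment $t$ of $\fB$, the word
$\set{t' \mid t'\leq t}$ is safe. The next two lemmas allow us to cut
and paste good words.

\begin{lemma}
\label{lma:splice}
Let $u$ be a safe word whose last position $x$ has colour $c$.
\begin{enumerate}
\item If $w$ is good and $y$ is a position of $w$ of colour $c$, then
$u\,w_{>y}$ is good. In it, $x$ has the type of $y$ in $w$, and the
types in $w_{>y}$ are unchanged.
\item If $t<t'$ in $\fB$ and $\col(t)=c$, then $u\,(t,t']$ is safe.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, choose a good word $uv$ in which $x$ has the
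type $\tau$ of $y$. Label $u$ as in $uv$, and $w_{>y}$ as in $w$. At a
position $x'\leq x$, a formula $F\psi\in\Psi$ is in the label just in
case $\psi$ occurs in a label in $(x',x]$ or $F\psi\in\tau$. The latter
holds just in case $\psi$ occurs in a label in $w_{>y}$. So the clause
for $F$ holds at $x'$, and it is unaffected at later positions. The
clause for $P$ is symmetric. Hence the labels are the types.

For the second statement, given $\tau'\in\col(t')$, choose $h\in B$
through $t'$ with type $\tau'$ at $t'$, and apply the first statement
with $w=h$ and $y=t$.
\end{proof}

\begin{lemma}
\label{lma:replace}
Let $umv$ be good, where $u$ has a last position $y$, and suppose that
$y$ and all positions of $m$ have the same tense part $K$. Let $m'$ be a
word all of whose colours occur in $m$. Suppose that either
\begin{enumerate}
\item[\textup{(i)}] $v$ has a first position, whose tense part is also
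$K$; or
\item[\textup{(ii)}] $m$ and $m'$ are non-empty and have no last
position, and every colour of $m$ occurs cofinally in both.
\end{enumerate}
Then $um'v$ is good, and the types in $u$ and $v$ are unchanged.
\end{lemma}
\begin{proof}
All positions of $m$ of a given colour $c$ have the same type
$\tau_c\in c$. Label the positions of $m'$ of colour $c$ with $\tau_c$,
and label $u$ and $v$ with their old types. We check the clauses for
formulas $F\psi$ and $P\psi$ in $\Psi$.

Every position of $m$ is both preceded and followed in $umv$ by a
position with tense part $K$. Hence
\begin{equation}
\label{eq:cluster}
\text{if }\psi\in\tau_c,\text{ then }
\set{F\psi,P\psi}\cap\Psi\subseteq K.
\end{equation}
Let $x<x'$ in $um'v$. If $\psi$ is in the label of $x'$, then $F\psi$ is
in that of $x$; and if $\psi$ is in the label of $x$, then $P\psi$ is in
that of $x'$. When both positions lie in $m'$, this follows
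from~\eqref{eq:cluster}. Otherwise, the same two labels occur in the
same order in $umv$.

It remains to find witnesses. Consider a formula $F\psi$ or $P\psi$ in
the label of $x$. If $x$ lies in $u$ or $v$ and had a witness outside
$m$, that witness still serves. In all other cases, the formula belongs
to $K$, either because $x$ lies in $m'$ or by~\eqref{eq:cluster}. If it
is $P\psi$, then $x$ lies in $m'v$, and there is a witness before $y$.
If it is $F\psi$, then $x$ lies in $um'$. Under (i), there is a witness
in $v$. Under (ii), either there is a witness in $v$, or $\psi$ belongs
to some $\tau_c$, and there are witnesses cofinally in $m'$.
\end{proof}

A \emph{solution} for a colour $c$ is a coloured tree $S$, with a least
element of colour $c$, having the following property. Whenever this
least element is identified with the last position of a safe word ending
in $c$, the resulting tree satisfies:
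\begin{enumerate}
\item[(S1)] every history is good;
\item[(S2)] for every $x\in S$ and $\tau\in\col(x)$, there is a history
through $x$ in which $x$ has type $\tau$.
\end{enumerate}
We shall show that every colour has a solution. Condition (S2) can be
met by repeatedly attaching futures taken from $\fB$. The difficulty is
that this creates new histories, which change course infinitely often.
Following an idea used by Burgess~\cite{burgess80} and
Reynolds~\cite{reynolds03}, we place further points above such
histories. The choice of $t_0$ below ensures that this process ends.

Suppose, for contradiction, that the set $U$ of colours without
solutions is non-empty. Call these colours, and any points bearing them,
\emph{unsolved}, and the others \emph{solved}. For a moment $t$ of
$\fB$, let
\[
C(t)=\set{\col(t') \mid t<t'\leq t''\text{ for some unsolved }t''}.
\]
Choose an unsolved moment $t_0$ for which $C=C(t_0)$ has least
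cardinality. If $t\geq t_0$, then $C(t)\subseteq C$. Hence $C(t)=C$ for
every unsolved $t\geq t_0$.

Assume for the present that $C\neq\emptyset$. Let $W$ be the
downward-closed set of moments at which $\Dia\alpha_U$ is true. Each
$t\geq t_0$ in $W$ is at or below an unsolved moment, and therefore has
above it members of $W$ of every colour in $C$. So the antecedent
of~\eqref{eq:instance} is true at $t_0$. Let $h^*\in B$ verify the
consequent, and write
\[
h^*=u^*v^*,\qquad\text{where } u^*=h^*\cap W.
\]
Then $u^*$ contains $t_0$ and has no last position. Its colours after
$t_0$ lie in $C$, and each member of $C$ occurs cofinally in it. The
word $v^*$, which may be empty, has only solved colours. Choose moments
$t_0<t_1<t_2$ in $u^*$ such that $\col(t_1)=\col(t_2)$, and such that
the colours of the word
\[
s=(t_1,t_2]
\]
are exactly those in $C$.

\begin{lemma}
\label{lma:limits}
Suppose $C\neq\emptyset$. Let $b$ be a word with a position $x$ such
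that $b_{\leq x}$ is safe and all colours from $x$ onwards lie in $C$.
\begin{enumerate}
\item For every position $x'$ of $s^{-\omega}$, the word
$b\,(s^{-\omega})_{\leq x'}$ is safe.
\item Suppose also that $b$ has no last position, and that each member
of $C$ occurs cofinally in $b$. If $u^*v$ is good, then so is $bv$, with
the same types in $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The word $(s^{-\omega})_{\leq x'}$ has the form
$s^{-\omega}(t_1,t]$ with $t_1<t\leq t_2$. By Lemma~\ref{lma:splice}, it
thus suffices to show that $b\,s^{-\omega}$ is safe. Let
$\tau\in\col(t_2)$, let $N=3(|\Psi|+1)$, and let $u_0=h^*_{\leq t_1}$.
By repeated use of Lemma~\ref{lma:splice}, $u_0s^N$ is safe. So there is
a good word $w=u_0s^Nv$ with type $\tau$ at the last position of $s^N$.

The tense part is constant on some three consecutive copies of $s$ in
$w$. Let $y$ be a position of colour $\col(x)$ in the first of these,
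and $y'$ the last position of the third. The interval $(y,y')$ contains
all the colours in $C$. Use Lemma~\ref{lma:splice} to replace
$w_{\leq y}$ by $b_{\leq x}$. Then use Lemma~\ref{lma:replace}(i) to
replace $(y,y')$ by the word $b_{>x}\,s^{-\omega}$ with its last
position removed. The result is a good word $b\,s^{-\omega}s^kv$, for
some $k\geq0$, with type $\tau$ at the position just before $v$. Since
$s^{-\omega}s^k=s^{-\omega}$, this is what was required.

\medskip\noindent
2. Choose a position $y>t_0$ in $u^*$, of colour $\col(x)$, so late that
the tense part in $u^*v$ is constant on the rest of $u^*$, including
$y$. Use Lemma~\ref{lma:splice} to replace $u^*_{\leq y}$ by
$b_{\leq x}$, and then Lemma~\ref{lma:replace}(ii) to replace $u^*_{>y}$
by $b_{>x}$.
\end{proof}

\begin{lemma}
\label{lma:solved}
Every colour has a solution.
\end{lemma}
\begin{proof}
Suppose not, and take $t_0$ and $C$ as above, with $C$ possibly empty.
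We construct a solution $S$ for the unsolved colour $\col(t_0)$.

For each unsolved colour $d$ occurring at a moment $\geq t_0$, choose
such a moment $t_d$. For each $\tau\in d$, choose $h\in B$ through $t_d$
with type $\tau$ there, and call the word $h_{>t_d}$ a \emph{ray} for
$d$. By the definition of $C$,
\begin{equation}
\label{eq:rays}
\text{the colours of a ray, up to and including any unsolved point,
lie in $C$.}
\end{equation}
Fix a solution for each solved colour. To \emph{develop} a point $x$ is
to do the following. If $x$ is solved, add a fresh copy of the solution
for its colour, identifying the least element with $x$. If $x$ is
unsolved, attach at $x$ all the rays for its colour; then treat every
point of these rays in the same way, and so on for $\omega$ rounds.
Copies of solutions receive no further treatment, and the words `ray',
`cap' and `exit' below never refer to their parts.

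Let $S_0$ be obtained by developing a single point $x_0$ of colour
$\col(t_0)$. Given $S_k$, call a history of $S_k$ \emph{open} if it
meets infinitely many rays added at stage $k$. Form $S_{k+1}$ by
attaching a copy of $s^{-\omega}$, called a \emph{cap}, above each open
history of $S_k$, and developing all points of these caps. Let
$S_\omega=\bigcup_k S_k$. Call a history of $S_\omega$ \emph{long} if it
meets infinitely many caps. Form $S$ by attaching a copy of $v^*$,
called an \emph{exit}, above each long history, and developing its
points. These points are all solved, so no more rays are added. If
$C=\emptyset$, then, by~\eqref{eq:rays}, there are no open histories, so
that $S=S_0$ and the words $s$ and $v^*$ are not needed.

An open or long history leaves each ray it meets at an unsolved point.
By~\eqref{eq:rays} and the choice of $s$, all its colours after $x_0$
lie in $C$. A long history meets caps cofinally, and contains a copy of
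$s$ from each of them. So every member of $C$ occurs cofinally in it.

Now identify $x_0$ with the last position of a safe word of the
appropriate colour, and regard all histories as including that word. We
claim that $\set{y \mid y\leq x}$ is safe whenever $x$ is $x_0$ or lies
on a ray, a cap or an exit. We argue by induction along the
construction. For rays, use Lemma~\ref{lma:splice}(2), and for caps,
Lemma~\ref{lma:limits}(1). Suppose $x$ lies on the exit above the long
history $b$, and is a copy of the moment $t\in v^*$. Given
$\tau\in\col(t)$, choose $h\in B$ through $t$ with type $\tau$ there.
Then $h=u^*v$, where $v$ agrees with $v^*$ up to $t$. By
Lemma~\ref{lma:limits}(2), $bv$ is good, and has type $\tau$ at $x$.
This proves the claim.

To verify (S1), consider any history $h$. If $h$ enters a copy of a
solution, it is good by the claim and (S1) for that solution. Suppose it
does not. If $h$ meets infinitely many caps, it has the form $bv^*$ with
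$b$ long, and so is good by Lemma~\ref{lma:limits}(2), applied to $h^*$.
This includes the case where $v^*$ is empty. If $h$ meets exactly $k$
caps, it is a history of $S_k$. It is not open, since otherwise it would
have been extended. It therefore meets only finitely many rays of stage
$k$. By maximality, it meets at least one, and contains the whole of the
last. So $h$ is good by the claim and Lemma~\ref{lma:splice}(1).

To verify (S2), let $x\in S$. If $x$ belongs to a copy of a solution,
possibly as its least element, use the claim and (S2) for that solution.
Otherwise, $x$ is unsolved, and has a ray attached for each
$\tau\in\col(x)$. This ray has no upper bound in $S$, so its downward
closure is a history. By the claim and Lemma~\ref{lma:splice}(1), $x$
has type $\tau$ in that history.

Thus $S$ is a solution for $\col(t_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
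Suppose $\phi$ is false at $t,h$ in $\fB$. Take the word $h$, and
identify each of its positions with the least element of a fresh
solution for its colour. In the resulting tree, $h$ is a history, and
every other history enters one of the solutions. Since $h$ is good and
every $h_{\leq x}$ is safe, (S1) and (S2) show that, for every point
$x$, the types of $x$ in the histories through it are exactly the
members of $\col(x)$.

Make this tree into a structure by reading the atoms from the colours.
We show by induction on $\psi\in\Psi$ that $x,h'\models\psi$ if and only
if $\psi$ belongs to the type of $x$ in the word $h'$. Only the case
$\Box\psi$ needs comment. Since $\col(x)$ is the colour of a moment of
$\fB$, its members contain $\Box\psi$ just in case they all contain
$\psi$. By the previous paragraph and the inductive hypothesis, this
holds just in case $\psi$ is true at $x$ on every history through $x$.
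In particular, $\phi$ is false at $t,h$ in a structure in which all
histories count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ockham}]
The axioms of $\sZ$ are valid, and the standard rules preserve validity.
So $\sO$ is sound, by Lemma~\ref{lma:sound}. Now let $\phi$ be valid. If
$H^+\Box G^+\Lambda_\phi$ is true at some pair in a bundled structure,
then $\Lambda_\phi$ is true at every moment, since any two moments have
a common lower bound. By Proposition~\ref{prop:main}, the formula
\[
H^+\Box G^+\Lambda_\phi\rightarrow\phi
\]
is therefore bundle-valid, and so derivable by
Theorem~\ref{theo:zanardo}. Its antecedent is derivable by
Lemma~\ref{lma:collapse} and generalization. Hence $\phi$ is derivable.
\end{proof}

We end with trees which may have last moments, as
in~\cite{reynolds03}. The proof of Theorem~\ref{theo:peirce} applies to
them unchanged, as do those of Lemma~\ref{lma:sound} and of the
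bundle-validity in Lemma~\ref{lma:collapse}. In the proof of
Proposition~\ref{prop:main}, the one-point tree is now a solution for
the colour of any last moment, by Lemma~\ref{lma:splice}(1). We always
use this solution for such a colour, and count a history ending at it as
entering it. The rest of the proof is the same. So in this setting too,
any system which derives all bundle-valid formulas and has the standard
rules derives all valid formulas once $\Lambda_2$ is added. Reynolds's
schemes are
\[
\Box G^+\bigwedge_{i=0}^{n-1}
 (\Dia\phi_i\rightarrow\Dia F\Dia\phi_{i+1})\ \rightarrow\
\Dia G^+\bigwedge_{i=0}^{n-1}
 (\Dia\phi_i\rightarrow F\Dia\phi_{i+1}),
\]
where $\phi_n=\phi_0$. Take $n=3$, $\phi_0=\alpha$, and
$\phi_i=\Dia\alpha\wedge\Dia\beta_i$ for $i=1,2$. In any bundled
structure, the antecedent of $\Lambda_2(\alpha;\beta_1,\beta_2)$ implies
the antecedent of this formula, whose consequent in turn implies that of
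$\Lambda_2(\alpha;\beta_1,\beta_2)$. Reynolds's system extends a
complete system for bundled trees. It is therefore complete, and remains
so when only the scheme with $n=3$ is retained.

\end{document}
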